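\documentclass[12pt]{amsart}
\usepackage[left=3cm,top=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}

\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{algo}[equation]{Algorithm}

\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\newcommand{\E}{{\mathcal E}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\Div}{\operatorname{Div}}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\outdeg}{\operatorname{outdeg}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\CPA}{\operatorname{CPA}}

\begin{document}

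\title{Reduced divisors, least potentials, and energy minimization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{05C05, 05C50, 05C57, 05C85}

\begin{abstract}
Baker and Shokrieh proved that the reduced divisor in a linear equivalence
class on a graph is the unique minimizer of energy (or total potential), and
that it can be computed efficiently. We give a simpler proof, in which the
existence, uniqueness, minimality and computation of the reduced divisor all
come from one procedure: take the fractional part of the potential, and let
the vertices in debt borrow. In particular, the last stage of their
algorithm never makes a move. We deduce their efficient bijective matrix-tree
theorem, and we treat metric graphs without measure theory or compactness of
linear systems.
\end{abstract}

\maketitle

\section{Introduction}
\label{IntroSection}

Reduced divisors go by several names. They are the superstable configurations
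of the sandpile model, the $G$-parking functions of algebraic combinatorics,
and the normal forms behind the Riemann--Roch theorems for graphs and tropical
curves (\cite{BN,MZ,HKN}). The book \cite{CP} is a good introduction.

\medskip

The main theorem of Baker and Shokrieh \cite{BS} describes these divisors by
means of potential theory. Fix a vertex $q$, and let $|D|_q$ consist of the
divisors equivalent to $D$ which are nonnegative outside $q$. Then $|D|_q$
contains exactly one $q$-reduced divisor, and this divisor is characterized as
the unique minimizer on $|D|_q$ of the {\em energy} $\E_q$, and also of the
{\em total potential} $b_q$
(\cite[Theorems 4.12 and 4.14, Corollary 4.13]{BS}).%
\footnote{Statement numbers refer to the arXiv version of \cite{BS}. We cite
its results for comparison only; none is used in a proof.}
Baker and Shokrieh go on to compute the minimizer in three stages. They round
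the potential, they let vertices in debt borrow, and they iterate Dhar's
burning algorithm \cite{Dhar} until no set of vertices can fire.

\medskip

Our observation is that {\em the first two stages already produce the reduced
divisor, and that checking this proves the theorem}. The reason is easy to
state. The potentials of the divisors in $|D|_q$ are nonnegative and all have
the same fractional part, so this fractional part lies below every one of
them. Borrowing by a vertex in debt preserves that property. The borrowing
therefore ends at a divisor whose potential is least {\em at every vertex}
(Proposition~\ref{LeastProp}), and each assertion of the theorem can be read
off from this (Theorem~\ref{MainThm}). The only tool is the minimum principle.
The same argument bounds the number of chip-firing moves by less than a third
of the bound in \cite{BS}.

\medskip

The individual steps have precedents. The rounding comes from \cite{BS}, and
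the induction on borrowing moves is the one behind the {\em least action
principle} for sandpiles (\cite[Lemma 2.3]{FLP}). The closest later treatment
of energy minimization is that of Guzm\'an and Klivans \cite{GK}. What appears
to be new is the use of the fractional part as a lower bound for all of
$|D|_q$. In \S\ref{ComparisonSection} we explain which parts of the earlier
proofs this removes and which parts remain.

\medskip

We set up notation in \S\ref{NotationSection} and define potentials in
\S\ref{PotentialSection}. The main theorem is proved in \S\ref{ChipSection}.
The running time and the earlier literature are the subject of
\S\ref{AlgorithmSection}, and \S\ref{TreeSection} gives the application to
spanning trees. Appendix~\ref{MetricSection} proves the theorem for metric
graphs.

\section{Notation and Terminology}
\label{NotationSection}

Let $G$ be a finite connected loopless multigraph with $n \geq 2$ vertices and
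$m$ edges, and fix $q \in V(G)$. A {\em divisor} is a formal sum
$D=\sum_v D(v)(v)$ with integer coefficients, and $\Div(G)$ is the group of
divisors. We put $K^+=\sum_v(\deg(v)-1)(v)$. For $A \subseteq V(G)$, we write
$\chi_A$ for the indicator function of $A$, and $\outdeg_A(v)$ for the number
of edges from $v \in A$ to the complement of $A$.

\medskip

The {\em Laplacian} of $f: V(G) \to \RR$ is $\Delta(f)=\sum_v \Delta_v(f)(v)$,
where
\[
\Delta_v(f)=\sum_{e=vw}\bigl(f(v)-f(w)\bigr)
\]
has one term for each edge at $v$. We write $E \sim D$ if $E=D+\Delta(f)$ for
an integer-valued $f$. Subtracting a constant, we can always arrange that
$f(q)=0$. Let
\[
|D|_q=\{E \sim D \, | \, E(v) \geq 0 \text{ for all } v \neq q\}\ .
\]

\begin{definition}
A nonempty set $A \subseteq V(G) \backslash \{q\}$ {\em can fire} from $D$ if
$D(v) \geq \outdeg_A(v)$ for all $v \in A$. The divisor $D$ is
{\em $q$-reduced} if it is nonnegative outside $q$ and no such set can fire
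from it.
\end{definition}

\section{Potential theory}
\label{PotentialSection}

\subsection{The potential of a divisor}

\begin{lemma}[Minimum principle]\label{MinLemma}
If $u: V(G) \to \RR$ satisfies $u(q)=0$ and $\Delta_v(u) \geq 0$ for all
$v \neq q$, then $u \geq 0$.
\end{lemma}

\begin{proof}
Otherwise the set where $u$ is smallest misses $q$. As $G$ is connected, some
$v$ in this set has a neighbor outside it, and then $\Delta_v(u)<0$.
\end{proof}

Applying the lemma to $\pm u$ shows that the linear map
$u \mapsto (\Delta_v(u))_{v \neq q}$, defined on functions vanishing at $q$,
is injective. By counting dimensions, it is bijective.

\begin{definition}
The {\em potential} of $D$ is the unique function $u_D$ with $u_D(q)=0$ and
$\Delta_v(u_D)=D(v)$ for all $v \neq q$.
\end{definition}

Lemma~\ref{MinLemma} and uniqueness give, respectively:
\begin{itemize}
\item[(P1)] If $D \leq E$ outside $q$, then $u_D \leq u_E$. In particular,
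$u_E \geq 0$ whenever $E$ is nonnegative outside $q$.
\item[(P2)] If $E=D+\Delta(f)$ with $f(q)=0$, then $u_E=u_D+f$.
\end{itemize}

\subsection{Energy and total potential}

For $D,E \in \Div(G)$, let
\begin{equation}\label{Pairing}
\langle D,E\rangle_q=\sum_v D(v)u_E(v)
=\sum_{vw \in E(G)}\bigl(u_D(v)-u_D(w)\bigr)\bigl(u_E(v)-u_E(w)\bigr)\ .
\end{equation}
To get the second sum, replace $D(v)$ by $\Delta_v(u_D)$ and group the terms
by edges. The {\em energy} and the {\em total potential} of $D$ are%
\footnote{These are the functionals of \cite{BS}. There the pairing is defined
by evaluating a matrix $L$ with $QLQ=Q$, where $Q$ is the matrix of $\Delta$,
on the vectors $D-\deg(D)(q)=Qu_D$ and $E-\deg(E)(q)=Qu_E$. The result is
$u_D^TQu_E$, which is \eqref{Pairing}.}
\[
\E_q(D)=\langle D,D\rangle_q\ , \qquad
b_q(D)=\langle \mathbf{1},D\rangle_q=\sum_v u_D(v)\ ,
\]
where $\mathbf{1}=\sum_v (v)$.

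\section{Chip-firing dynamics and least potentials}
\label{ChipSection}

\subsection{Rounding and borrowing}

\begin{algo}\label{MainAlgorithm}
The input is a divisor $D$.
\begin{enumerate}
\item ({\em Round.}) Set $D'=D-\Delta(\lfloor u_D \rfloor)$.
\item ({\em Borrow.}) While some $v \neq q$ has $D'(v)<0$, choose any such $v$
and replace $D'$ by $D'+\Delta(\chi_{\{v\}})$.
\end{enumerate}
The output $D_0$ is the final value of $D'$.
\end{algo}

\begin{proposition}\label{LeastProp}
\begin{itemize}
\item[(a)] Algorithm~\ref{MainAlgorithm} stops after at most $b_q(K^+)$
borrowing moves, and $D_0 \in |D|_q$.
\item[(b)] $u_{D_0} \leq u_E$ for every $E \in |D|_q$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $u$ be the potential of the current divisor $D'$. By (P2), $u$ starts as
the fractional part of $u_D$, with values in $[0,1)$. A move at $v$ adds $1$
to $u(v)$ and changes no other value.

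(a) At all times $D'(v)<\deg(v)$ for $v \neq q$. Indeed, at the start
$D'(v)=\Delta_v(u)$ is a sum of $\deg(v)$ numbers less than $1$, and a move at
$v$ adds $\deg(v)$ to a negative coefficient and raises no other. Hence
$u \leq u_{K^+}$ by (P1), and each $v$ borrows at most $u_{K^+}(v)$ times.
The stopping rule gives $D_0 \in |D|_q$.

(b) By (P2), $u_E-u$ is always integer-valued. At the start it exceeds $-1$,
because $u_E \geq 0$; so $u \leq u_E$. Suppose that $u \leq u_E$ at some
stage. If $u(v)=u_E(v)$ with $v \neq q$, then
\[
D'(v)=\Delta_v(u) \geq \Delta_v(u_E)=E(v) \geq 0\ .
\]
A vertex which borrows therefore has $u(v)+1 \leq u_E(v)$, and the inequality
$u \leq u_E$ survives the move.
\end{proof}

\subsection{Reduced divisors}

\begin{theorem}\label{MainThm}
Let $D \in \Div(G)$, and let $D_0$ be the output of
Algorithm~\ref{MainAlgorithm}.
\begin{itemize}
\item[(a)] $D_0$ is the unique $q$-reduced divisor equivalent to $D$.
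\item[(b)] $\E_q(D_0)<\E_q(E)$ and $b_q(D_0)<b_q(E)$ for all $E \neq D_0$ in
$|D|_q$.
\item[(c)] $D$ is $q$-reduced if and only if $D \in |D|_q$ and
$\E_q(D)<\E_q(E)$ for all $E \neq D$ in $|D|_q$. The same holds with $b_q$ in
place of $\E_q$.
\end{itemize}
\end{theorem}

\begin{proof}
If a set $A$ could fire from $D_0$, then $D_0-\Delta(\chi_A)$ would lie in
$|D|_q$ and have potential $u_{D_0}-\chi_A$, contrary to
Proposition~\ref{LeastProp}~(b). So $D_0$ is $q$-reduced.

Let $E=D_0+\Delta(f)$, with $f$ integer-valued and $f(q)=0$, be any other
element of $|D|_q$. Then $f=u_E-u_{D_0}$ is nonnegative and not identically
zero. The set $A$ where $f$ is largest thus misses $q$, and
$E(v) \geq \Delta_v(f) \geq \outdeg_A(v)$ for $v \in A$. So $E$ is not
$q$-reduced, which proves (a). Substituting $u_E=u_{D_0}+f$ in
\eqref{Pairing} gives
\[
\begin{aligned}
\E_q(E)-\E_q(D_0)&=2\sum_v D_0(v)f(v)
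 +\sum_{vw \in E(G)}\bigl(f(v)-f(w)\bigr)^2>0\ ,\\
b_q(E)-b_q(D_0)&=\sum_v f(v)>0\ ,
\end{aligned}
\]
which proves (b). By (a) and (b), each condition in (c) says that $D=D_0$.
\end{proof}

\begin{remark}
Proposition~\ref{LeastProp}~(b) shows that $D_0$ is the unique minimizer of
any strictly increasing function of the values $u_E(v)$, $v \neq q$. This
covers the weighted total potentials of \cite[Remark 4.15]{BS} and, for
undirected graphs, the $p$-norm energies of \cite{GK}.
\end{remark}

\begin{example}
Let $G$ be the $4$-cycle with consecutive vertices $q,a,b,c$, and let
$D=2(a)$. The potential at $(a,b,c)$ is $(\frac32,1,\frac12)$. Its fractional
part $(\frac12,0,\frac12)$ is the potential of $D'=(q)+(a)-(b)+(c)$. One move
at $b$ gives the reduced divisor $D_0=(q)+(b)$.
\end{example}

\section{Algorithmic aspects}
\label{AlgorithmSection}

\subsection{The running time}

Write $j_q(p,v)=\langle (p),(v)\rangle_q$.

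\begin{corollary}\label{TimeCor}
Algorithm~\ref{MainAlgorithm} makes exactly
$\sum_v \lfloor u_{D_0}(v)\rfloor$ borrowing moves. This number is at most
\begin{equation}\label{TimeBound}
b_q(K^+)=\sum_v\sum_p j_q(p,v)\bigl(\deg(v)-1\bigr) \leq 2m(n-1)\diam(G)\ .
\end{equation}
In particular, $D_0$ can be computed in time polynomial in $n$, $m$ and the
bit length of $D$.
\end{corollary}

\begin{proof}
The potential rises in unit steps from the fractional part of $u_{D_0}$ to
$u_{D_0}$, which gives the exact count. The bound $b_q(K^+)$ is
Proposition~\ref{LeastProp}~(a), and the equality in \eqref{TimeBound} is
bilinearity.

For the inequality, let $u=u_{K^+} \geq 0$, and let $vw$ be an edge with
$u(v)>u(w)$. The set $A=\{x \, | \, u(x) \geq u(v)\}$ misses $q$, so
\[
u(v)-u(w) \leq \sum_{\substack{xy \in E(G)\\ x \in A,\ y \notin A}}
\bigl(u(x)-u(y)\bigr)=\sum_{x \in A}\Delta_x(u)=\sum_{x \in A}K^+(x)
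\leq 2m\ .
\]
Hence $u \leq 2m\diam(G)$ at each of the $n-1$ vertices other than $q$.

Finally, the rounding step amounts to solving one nonsingular linear system
with integer coefficients, which Gaussian elimination does in polynomial time
\cite{Edmonds}.
\end{proof}

\begin{remark}
Algorithm~\ref{MainAlgorithm} consists of Steps 1 and 2 of
\cite[Algorithm 4]{BS}. By Theorem~\ref{MainThm}~(a), Step 3 of that algorithm
never fires a set. The bound in \cite[Proposition 5.6]{BS} is
$3\sum_v\sum_p j_q(p,v)\deg(v)$, which exceeds $3b_q(K^+)$. Every estimate
derived from it in \cite[\S 5.4]{BS} can therefore be divided by $3$.
\end{remark}

\subsection{Comparison to other proofs in the literature}
\label{ComparisonSection}

\begin{enumerate}
\item[(1)] In \cite{BS}, the characterization rests on a maximum principle, a
least action lemma, and formulas for the change of each functional under
firing (Lemmas 3.7 and 4.11, Propositions 4.1 and 4.5). For each functional,
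the two implications and the strictness are proved in turn. Existence needs a
separate construction of an element of $|D|_q$ (Lemma 4.10) and a descent.
Computation needs a second such construction, Dhar's algorithm, and a bound
for each of two loops (Propositions 5.4 and 5.6). In our proof one loop
supplies the element of $|D|_q$, the minimizer, the least action property and
the algorithm. There is no descent, and no converse has to be argued.

\medskip

\item[(2)] Guzm\'an and Klivans \cite{GK} prove energy minimization for all
M-matrices, using a truncation lemma and an energy identity. To recover the
statement for graphs, they also compare the firing of sets with the firing of
multisets. Their argument starts from a nonnegative configuration, and it does
not compute the minimizer.

\medskip

\item[(3)] The textbook proof of existence \cite[Theorem 3.6]{CP} first moves
all debt to $q$ and then fires sets. It thus needs two termination arguments,
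as does its recent formalization by Mavani and Pflueger \cite[\S 4]{MP}. We
need one, and it is also the running-time analysis.

\medskip

\item[(4)] Pointwise extremality is itself known. Besides
\cite[Lemma 4.11]{BS}, see the maximal action principle for recurrent
configurations in \cite{AVV}. Both derive it for a representative already
known to be reduced or recurrent, whereas we construct the extremal element
first. The idea of speeding up chip-firing by starting from an approximate
solution appears in \cite{FL}, where a correction phase follows.
\end{enumerate}

We have kept from \cite{BS} the estimate $D'(v)<\deg(v)$, the inspection of
the set where $f$ is largest, and the expansion of the energy. The last two
take a line each and we do not shorten them. The simplification lies in
replacing the arguments around them by Proposition~\ref{LeastProp}.

\section{An application: the bijective matrix-tree theorem}
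\label{TreeSection}

Let $\Jac(G)$ be the group of classes of divisors of degree zero. Forgetting
the coefficient of $(q)$ identifies it with $\ZZ^{n-1}/Q_q\ZZ^{n-1}$, where
$Q_q$ is the Laplacian matrix without the row and column of $q$. So
$|\Jac(G)|=|\det Q_q|$, and the next statement (\cite[Theorem 6.2]{BS})
contains Kirchhoff's theorem. The correspondence between reduced divisors and
trees is that of Cori and Le Borgne \cite{CL}. It is quoted without proof in
\cite{BS}, so we include the verification.

\begin{theorem}\label{TreeThm}
There is a bijection between $\Jac(G)$ and the set of spanning trees of $G$
which is computable in polynomial time in both directions.
\end{theorem}

\begin{proof}
By Theorem~\ref{MainThm}~(a) and Corollary~\ref{TimeCor}, we may replace
$\Jac(G)$ by the set of $q$-reduced divisors of degree zero. Order the edges
and start with $X=\{q\}$. Repeatedly examine the smallest unexamined edge with
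exactly one end in $X$, and call its other end its {\em target}. Either
{\em accept} the edge and add the target to $X$, or {\em reject} it. A
{\em burn} is a sequence of such decisions which reaches $X=V(G)$. We match
burns with trees and with reduced divisors.

The accepted edges of a burn form a spanning tree. A given spanning tree $T$
can arise only from the rule ``accept exactly the edges of $T$''. While
$X \neq V(G)$, some edge of $T$ leaves $X$, and under this rule it is
unexamined. So the rule yields a burn, whose $n-1$ accepted edges form $T$.

A burn also defines a divisor $D$ of degree zero, where $D(v)$ for $v \neq q$
counts the rejected edges with target $v$. If $v$ is the first vertex of a
nonempty set $A \subseteq V(G) \backslash \{q\}$ to join $X$, then
$D(v)+1 \leq \outdeg_A(v)$; so $D$ is $q$-reduced. A given $q$-reduced $D$ of
degree zero can arise only from the rule ``reject the first $D(v)$ edges with
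target $v$ and accept the next''. If this rule ran out of edges with
$A=V(G) \backslash X$ nonempty, then every edge leaving $X$ would have been
rejected, and $A$ could fire from $D$. So the rule yields a burn, whose
divisor is $D$.

Each rule makes at most $m$ decisions, so both directions take polynomial
time.
\end{proof}

\appendix

\section{Metric graphs}
\label{MetricSection}

We now prove the metric version of the theorem
(\cite[Theorems A.6, A.7 and A.16]{BS}). Existence and uniqueness of reduced
divisors in this setting are due to \cite{MZ,HKN}, and Luo \cite{Luo} extends
the minimization to compact tropically convex sets. The existence proof in
\cite{BS} uses the weak* compactness of linear systems. We instead take an
infimum at each of finitely many points and interpolate.

\subsection{Background}

Let $\Gamma$ be a compact connected metric graph of positive length, and fix
$q \in \Gamma$. Let $\CPA(\Gamma)$ be the space of continuous piecewise affine
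functions with finitely many pieces, and let $R(\Gamma)$ consist of those with
integer slopes. The coefficient $\Delta_p(f)$ of $(p)$ in $\Delta(f)$ is minus
the sum of the outgoing slopes of $f$ at $p$. Divisors are finite integer
combinations of points, $E \sim D$ means that $E-D \in \Delta(R(\Gamma))$, and
$|D|_q$ is defined as before.

\medskip

Lemma~\ref{MinLemma} holds for $u \in \CPA(\Gamma)$: if the set where $u$ is
smallest misses $q$, then it has a boundary point $p$, and $\Delta_p(u)<0$.
Given $D$, choose a loopless model of $\Gamma$ whose vertex set $V$ contains
$q$ and the support of $D$, and let $\ell_e$ be the length of an edge $e$.
Counting dimensions as in \S\ref{PotentialSection} gives a potential $u_D$
which is affine on each edge. By the minimum principle it is unique in
$\CPA(\Gamma)$, and (P1) and (P2) hold. Integration by parts gives
$\sum_p D(p)f(p)=\int_\Gamma u_D'f'\,dx$ for $f \in \CPA(\Gamma)$ with
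$f(q)=0$. The two functionals are
\[
\E_q(D)=\int_\Gamma (u_D')^2\,dx\ , \qquad b_q(D)=\int_\Gamma u_D\,dx\ .
\]

\begin{definition}
A nonempty closed connected set $X \subseteq \Gamma \backslash \{q\}$
{\em can fire} from $D$ if $D(p) \geq \outdeg_X(p)$ for all
$p \in \partial X$, where $\outdeg_X(p)$ counts the directions at $p$ which
leave $X$. The divisor $D$ is {\em $q$-reduced} if it is nonnegative outside
$q$ and no such set can fire from it.
\end{definition}

This is the usual definition; for the variant in \cite{BS}, see
Remark~\ref{DefRemark}.

\subsection{The least potential}

Given $x: V \to \RR$, we extend it to $f_x \in R(\Gamma)$ as follows. Identify
an edge $e=vw$ with $[0,\ell_e]$, with $v$ at $0$. Put
$s=(x(w)-x(v))/\ell_e$ and
\begin{equation}\label{Interpolation}
f_x(t)=\min\bigl\{\,x(v)+\lceil s \rceil t,\ \
x(w)-\lfloor s \rfloor(\ell_e-t)\,\bigr\}\ .
\end{equation}
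This function is concave on $e$ and agrees with $x$ at both ends. Its initial
slope is $\lceil s \rceil$ and its final slope is $\lfloor s \rfloor$. Hence%
\footnote{An extension of this kind, with a floor formula for its Laplacian,
is used for subdivided graphs by Amini and Esteves \cite{AE}.}
\begin{equation}\label{FloorLaplacian}
\Delta_v(f_x)=\sum_{e=vw}\left\lfloor \frac{x(v)-x(w)}{\ell_e}\right\rfloor
\qquad (v \in V)\ .
\end{equation}

\begin{proposition}\label{MetricLeastProp}
For every divisor $D$ on $\Gamma$ there is $D_0 \in |D|_q$ such that
$u_{D_0} \leq u_E$ for all $E \in |D|_q$.
\end{proposition}

\begin{proof}
By (P2), we need a pointwise least element of
\[
\F=\{f \in R(\Gamma) \, | \, f(q)=0,\ D+\Delta(f) \in |D|_q\}\ .
\]
A function $f \in R(\Gamma)$ with $f(q)=0$ lies in $\F$ exactly when it is
concave on each edge and $D(v)+\Delta_v(f) \geq 0$ for all
$v \in V \backslash \{q\}$. Let $y$ be the restriction to $V$ of the potential
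of $\sum_{v \in V}\deg(v)(v)-D$. Each floor in \eqref{FloorLaplacian} loses
less than $1$, so $f_y \in \F$. By (P1) and (P2), every $f \in \F$ satisfies
$f \geq -u_D$. We may therefore define $x(v)=\inf_{f \in \F}f(v)$ for
$v \in V$. We claim that $f_x$ is the least element of $\F$.

Let $f \in \F$ and $v \in V \backslash \{q\}$. By concavity, the outgoing
slope of $f$ at $v$ along $e=vw$ is an integer which is at least
$(f(w)-f(v))/\ell_e$. As $f(w) \geq x(w)$, we get
\[
0 \leq D(v)+\Delta_v(f) \leq D(v)+\sum_{e=vw}
\left\lfloor \frac{f(v)-x(w)}{\ell_e}\right\rfloor .
\]
Let $f(v)$ decrease to $x(v)$. The floor function is continuous from the
right, so $D(v)+\Delta_v(f_x) \geq 0$ by \eqref{FloorLaplacian}. Thus
$f_x \in \F$.

On an edge $e=vw$, any $f \in \F$ is a minimum of affine functions with
integer slopes, each at least $x(v)$ at $v$ and at least $x(w)$ at $w$. Such a
function lies above the first line in \eqref{Interpolation} if its slope is at
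least $\lceil s \rceil$. Otherwise its slope is at most $\lfloor s \rfloor$,
and it lies above the second line. Hence $f \geq f_x$.
\end{proof}

\subsection{Reduced divisors}

\begin{theorem}\label{MetricThm}
Statements (a), (b) and (c) of Theorem~\ref{MainThm} hold on $\Gamma$, with
$D_0$ as in Proposition~\ref{MetricLeastProp}.
\end{theorem}

\begin{proof}
Suppose that $X$ can fire from $D_0$. For small $\epsilon>0$, the function
$g=\min\{\dist(\cdot,X)-\epsilon,\,0\}$ lies in $R(\Gamma)$ and vanishes at
$q$. Its Laplacian is $-\outdeg_X(p)$ at $p \in \partial X$ and is nonnegative
elsewhere. So $D_0+\Delta(g)$ lies in $|D|_q$ and has smaller potential than
$D_0$ on $X$, a contradiction. Thus $D_0$ is $q$-reduced.

Any other $E \in |D|_q$ is $D_0+\Delta(f)$, where $f=u_E-u_{D_0} \in
R(\Gamma)$ is nonnegative and not identically zero. A connected component $X$
of the set where $f$ is largest misses $q$. At $p \in \partial X$, the slope
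of $f$ is at most $-1$ in the directions leaving $X$ and is $0$ in the others.
So $E(p) \geq \Delta_p(f) \geq \outdeg_X(p)$, and $E$ is not $q$-reduced.
Moreover,
\[
\begin{aligned}
\E_q(E)-\E_q(D_0)&=2\sum_p D_0(p)f(p)+\int_\Gamma (f')^2\,dx>0\ ,\\
b_q(E)-b_q(D_0)&=\int_\Gamma f\,dx>0\ .
\end{aligned}
\]
This proves (a) and (b), and (c) follows as before.
\end{proof}

\begin{remark}\label{DefRemark}
In \cite[Appendix A]{BS}, a divisor $E \in |D|_q$ is called $q$-reduced if
$E+\Delta(h) \notin |D|_q$ for every nonconstant $h \in R(\Gamma)$ with a
global maximum at $q$. This condition also singles out $D_0$. It holds for
$D_0$ by Proposition~\ref{MetricLeastProp} and (P2), and for any other $E$ it
fails with $h=u_{D_0}-u_E$.
\end{remark}

\end{document}
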